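# Quantitative LTL Model Checking of Branching Processes in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-type branching process generates a random infinite tree. Kiefer, Semukhin and Widdershoven proved that it is PSPACE-complete to decide whether almost surely all branches satisfy an LTL formula, and they left the quantitative problem open. The known way to approximate the probability takes doubly exponential time. We show that the probability that some branch violates the formula can be approximated with relative error $\varepsilon$ in randomized time polynomial in the size of the process, in $1/\varepsilon$, and in $2^k$, where $k$ is the number of subformulas. No assumption is made on the process or the formula. Under the randomized exponential time hypothesis, the dependence $2^{O(k)}$ is optimal.

## 1 Introduction

The classical algorithms for linear temporal logic (LTL) take time polynomial in the system and single-exponential in the formula. This holds for transition systems [18] and for Markov chains. For Markov chains the same time suffices to compute the probability that the formula holds [7, 4].

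Branching processes (BPs) generalize both models. A BP $\mathcal B$ generates a random tree, and $\mathbb P_{\mathcal B}(\varphi)$ denotes the probability that all branches satisfy $\varphi$. The main theorem of Kiefer, Semukhin and Widdershoven [13] says that deciding $\mathbb P_{\mathcal B}(\varphi)=1$ is PSPACE-complete. They also show that deciding $\mathbb P_{\mathcal B}(\varphi)=0$ is 2EXPTIME-complete, and they leave approximation for future work.

One can approximate $\mathbb P_{\mathcal B}(\varphi)$ by translating $\varphi$ into a deterministic automaton and solving a system of polynomial equations [6, 11]. This takes doubly exponential time, and the hardness of the zero test might suggest that it must. We show that one exponential suffices.

**Theorem 1.** *There is a randomized algorithm that, given a BP $\mathcal B$, an LTL formula $\varphi$ with $k$ distinct subformulas, and $\varepsilon\in(0,1)$, runs in time*
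$$\big(2^k\,|\mathcal B|/\varepsilon\big)^{O(1)}$$
*and, with probability at least $3/4$, returns $1-\mathbb P_{\mathcal B}(\varphi)$ up to a factor $1\pm\varepsilon$. Regardless of its random choices, it returns $0$ if and only if $\mathbb P_{\mathcal B}(\varphi)=1$.*

So the time bound for detecting a possible violation also suffices for estimating its probability, however small. In particular, $\mathbb P_{\mathcal B}(\varphi)$ can be approximated within an additive error given in binary in randomized exponential time. A relative approximation of $\mathbb P_{\mathcal B}(\varphi)$ itself would solve the 2EXPTIME-complete zero test.

Plain simulation does not give the theorem. Consider the BP
$$X\overset{1/2+\eta}{\hookrightarrow}XX,\qquad X\overset{1/2-\eta}{\hookrightarrow}D,\qquad D\overset{1}{\hookrightarrow}D$$
with $\eta=2^{-n}$. The formula $\mathsf F D$ is violated with probability $4\eta/(1+2\eta)$. This is exponentially small, and it takes exponentially many levels to tell violating trees from the others. Linear algebra handles both effects for Markov chains. In a tree, however, different branches can violate the formula in different ways, and these events overlap. The probability of their union is a nonlinear function of a *set* of automaton states, and there are doubly exponentially many such sets.

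Our algorithm visits only a few of these sets. It has two main ingredients.

1. Rough estimates for single states are used to transform the BP into one in which a violation is likely and only a few branchings need to be simulated (Section 5).
2. The paths between these branchings can be doubly exponentially long. We sample their effect on the formula by repeated squaring (Section 4). The error stays small because only few positions of a random word matter for an LTL formula.

**Remark 2.** Theorem 1 falls short of the strongest conceivable extension of [13], which is a deterministic approximation in polynomial space. We neither prove nor refute that statement. Proposition 11 shows that the dependence on $k$ and on $\varepsilon$ cannot be improved substantially, and it exhibits an obstacle to derandomization.

**Related work.** Chen, Dräger and Kiefer [6] reduce quantitative model checking against deterministic automata to probabilistic polynomial systems. Etessami, Stewart and Yannakakis [11] solve these in polynomial time by Newton's method, building on [10]. We use the same linearization, on a system that is too large to write down. Section 3 adapts arguments from [6, 7, 13] to a backward-deterministic tableau, as used for Markov chains in [8].

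The approximation schemes for word and tree automata [1, 2] also estimate overlapping unions, but they concern finite objects whose size is given in unary. Several other ideas that we use have well-known precedents:

- The transformation in Section 5 is modelled on the reduction of a BP to its infinite lines of descent [3].
- Improving a coarse estimate by sampling goes back to Sinclair and Jerrum [16].
- Alternating squaring with sparsification appears in the Laplacian solver of Peng and Spielman [14].
- Our sparsification step is importance sampling as used for coverage functions [15].
- Lemma 7 is in the spirit of Boppana's bound on the average sensitivity of bounded-depth circuits [5].

## 2 Preliminaries

**Branching processes.** A BP $\mathcal B$ has a finite set $\Gamma$ of types, a start type $X_0$, and finitely many rules $X\overset{p}{\hookrightarrow}u$ with $u\in\Gamma^+$. For each $X$ the probabilities $p$ are positive rationals that sum to $1$. Each node independently chooses a rule for its type, and the rule lists its children. The encoding length of $\mathcal B$ is $|\mathcal B|$.

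**Truth vectors.** LTL formulas are built from subsets of $\Gamma$ with $\neg,\wedge,\mathsf X,\mathsf U$. List the subformulas of $\varphi$ as $\psi_1,\dots,\psi_k=\varphi$, each after its own subformulas. Put $\Omega=\{0,1\}^k$ and $K=2^k$. Unless other parameters are named, *polynomial* means polynomial in $|\mathcal B|$ and $K$.

The *truth vector* of a word in $\Gamma^\omega$ is the element of $\Omega$ that records which $\psi_j$ hold. Prepending a type $X$ changes the truth vector by a map $\beta_X:\Omega\to\Omega$, given by the usual expansion laws. Call a map $\Omega\to\Omega$ *tame* if, for each $j$, output bit $j$ depends only on input bits $1,\dots,j$ and is nondecreasing in input bit $j$. Each $\beta_X$ is tame, and tame maps are closed under composition.

A set of vectors is *fair* if, for each $\psi_j=\psi_l\,\mathsf U\,\psi_m$, it contains a vector with bit $j$ equal to $0$ or bit $m$ equal to $1$. We use the following standard fact [18]. A sequence $\tau_0\tau_1\cdots$ lists the truth vectors of the suffixes of $Y_0Y_1\cdots$ if and only if $\tau_i=\beta_{Y_i}(\tau_{i+1})$ for all $i$ and the vectors occurring infinitely often form a fair set.

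**States and letters.** We make all rules binary. Replace $X\overset{p}{\hookrightarrow}Yu$ by $X\overset{p}{\hookrightarrow}Y[u]$, and add auxiliary types with rules $[Yu]\overset{1}{\hookrightarrow}Y[u]$. The type $[\,]$ of the empty word labels leaves and is otherwise ignored. For auxiliary $X$, let $\beta_X$ be the identity. This preserves the infinite branches and their truth vectors.

A *state* is a pair $(X,\tau)$ with $X\ne[\,]$ and $\tau\in\Omega$. Let $N$ be the number of states. Each rule $X\overset{p}{\hookrightarrow}YY'$ gives two *letters* $a,\bar a$, one for each child, with $\bar{\bar a}=a$, $p_a=p_{\bar a}=p$ and $\beta_a=\beta_{\bar a}=\beta_X$. Each node of a tree is reached by a word of letters.

By a *set* $P$ we mean a set of states of one type, so $|P|\le K$. We identify $q$ with $\{q\}$. Sums over $a$ range over the letters leaving the type in question. We always work *within* some collection $R$ of states. For a letter $a$ from $X$ to $Y$, define
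$$Pa=\{(Y,\tau)\in R\mid (X,\beta_a(\tau))\in P\},$$
and extend this to words. As $\beta_a$ is a function, $Pa$ is the *disjoint* union of the sets $qa$ with $q\in P$. The *state graph* has an $a$-labelled edge from $q$ to $r$ if $r\in qa$, where $R$ consists of all states. A path in this graph is determined by its label and its last state.

**Survival.** Given $P$, a node with word $w$ is *alive* if $Pw\neq\emptyset$. Let $S_P$ be the number of alive nodes. Put
$$f_0(P)=\Pr[S_P=\infty],\qquad f_\gamma(P)=1-\mathbb E\,(1-\gamma)^{S_P}\quad(0<\gamma\le1).$$
If each node is *marked* independently with probability $\gamma$, then $f_\gamma(P)$ is the probability that some alive node is marked. Each $f_\gamma$ is monotone and subadditive in $P$. Concavity in $\gamma$ gives $f_\gamma\le f_{2\gamma}\le2f_\gamma$ for $\gamma\le1/2$.

All functions on sets have value $0$ at $\emptyset$, and equations between them refer to nonempty sets. We have $f_\gamma=F_\gamma f_\gamma$, where
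$$(F_\gamma s)(P)=\gamma+(1-\gamma)\sum_a p_a\,s(Pa)\big(1-\tfrac12s(P\bar a)\big).\tag{1}$$

**Randomized algorithms.** Rational probabilities are simulated by fair coins with exponentially small error. All procedures run under a clock, so their time bounds hold even after an earlier failure. Sampling *within* $\delta$ refers to total variation distance.

## 3 Basic Results

In this section we reduce the problem to approximating $f_\gamma$, for a $\gamma$ with polynomially many bits. The proofs are in Appendix A.

### 3.1 Components

A set $P$ *forks* if both $Pa$ and $P\bar a$ are nonempty for some $a$. It is *thin* if no $Pw$ forks, where $w$ may be empty. The alive nodes of a thin set form a single path.

Let $C$ be a strongly connected component (SCC) of the state graph, and work within $C$. Call $C$ *viable* if $f_0(q)>0$ for some $q\in C$. Let $\rho$ be the spectral radius of the $C\times C$ matrix $M$ with $M_{q,r}=\sum_{a:\,r\in qa}p_a$.

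**Lemma 3.** *The SCC $C$ is viable if and only if either $\rho>1$, or $\rho=1$ and all $q\in C$ are thin. In that case $f_0(q)\ge2^{-\mathrm{poly}}$ for all $q\in C$.*

This is a version of the criterion in [13, Section 5]. The notion of proper branching used there inspects one state at a time. A set can also fork because two different states continue into different children, so we state the criterion for sets and prove it in full.

One can compare $\rho$ with $1$ in polynomial time [9]. Thinness is a reachability question on pairs of states. Hence viability is decidable in polynomial time.

### 3.2 From LTL to Survival

Let $Q$ consist of the states that can reach a viable SCC whose vectors form a fair set. From now on we work within $Q$. Note that $Q$ is closed under predecessors.

**Proposition 4.** *If $(X,\tau)\notin Q$, then almost surely no branch of an $X$-tree has truth vector $\tau$. If $P\subseteq Q$, then almost surely $S_P=\infty$ if and only if some branch has its truth vector in $P$.*

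Thus $1-\mathbb P_{\mathcal B}(\varphi)=f_0(P_{\rm bad})$, where $P_{\rm bad}=\{(X_0,\tau)\in Q\mid\tau_k=0\}$.

**Lemma 5.** *There is a polynomial $\ell$ such that $f_0(P)\ge2^{-\ell}$ and $\mathbb E[S_P;\,S_P<\infty]\le2^\ell$ for all nonempty $P\subseteq Q$. Consequently $f_0\le f_\gamma\le(1+4^\ell\gamma)f_0$.*

## 4 Long Paths

Consider a finite Markov chain with a start state and possibly parallel edges. Suppose each edge $e$ carries a tame map $\beta_e$ and a set $Z_e\subseteq\Omega$. Given $P_0\subseteq\Omega$ and a random path $e_1\cdots e_T$, put $P_t=\beta_{e_t}^{-1}(P_{t-1})$. Position $t$ is a *hit* if $P_{t-1}\cap Z_{e_t}\ne\emptyset$. The *outcome* is $(P_{t-1},e_t)$ for the first hit $t$, or $\bot$ if there is no hit.

**Proposition 6.** *For $T$ a power of two, the outcome can be sampled within $\delta$ in time polynomial in the size of the chain, $K$, $1/\delta$ and $\log T$.*

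The algorithm squares the chain $\log T$ times. After each squaring it replaces the distribution of the effect of a step by a small sample. The concern is that one sample is then used at up to $T$ positions, so its error might be multiplied by $T$. The following key lemma rules this out.

**Lemma 7.** *Let $(\xi_i,\xi_i')_{i\ge1}$ be i.i.d. pairs of tame maps such that $(\xi_i,\xi_i')$ and $(\xi_i',\xi_i)$ have the same law. Let $D_t(y)$ be the number of $i\le t$ for which replacing $\xi_i$ by $\xi_i'$ changes $\xi_1\circ\dots\circ\xi_t(y)$. Then for $T\ge2$,*
$$\mathbb E\max_{t\le T,\;y\in\Omega}D_t(y)\ \le\ 4\cdot8^k\ln(8KT).$$

Tameness is essential here: for random permutations, a constant fraction of all positions can matter. Both statements are proved in Appendix B.

## 5 Survival Probabilities

Fix $\gamma\in(0,1/2]$, and write $f=f_\gamma$ and $\tilde p_a=(1-\gamma)p_a$. For $x\in[0,1]^Q$ put
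$$h(P)=\sum_{q\in P}x_q,\qquad y_q=\gamma+\sum_a\tilde p_a\,h(qa).$$
Call $x$ a *guide* if $f(q)\le x_q\le4f(q)$ and $x_q\le y_q$ for all $q$. A guide satisfies
$$f\le h\le4Kf.\tag{2}$$

**Proposition 8.** *Given a guide, one can compute $f(P)$ up to a factor $1\pm\varepsilon$ with probability $1-\zeta$. The time is polynomial in $|\mathcal B|$, $K$, $1/\varepsilon$, $\log(1/\zeta)$ and the encoding lengths of $\gamma$ and $x$.*

The rest of the section proves this. Here, polynomial time refers to these parameters.

### 5.1 Linearization

Let $\Lambda=144K^2$. Call a function $g$ on sets *admissible* if $f\le g\le\min(1,\Lambda h)$. Define
$$(A_gs)(P)=\sum_a\tilde p_a\big(1-g(P\bar a)\big)s(Pa),\qquad b_g(P)=\gamma+\tfrac12\sum_a\tilde p_a\,g(Pa)\,g(P\bar a).$$
Expanding (1) gives, for every function $s$,
$$(F_\gamma s)(P)=(A_gs)(P)+b_g(P)-\tfrac12\sum_a\tilde p_a\,(g-s)(Pa)\,(g-s)(P\bar a).\tag{3}$$
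Taking $s=f$ yields $f-A_gf\ge\gamma\ge\gamma f$. So the nonnegative matrix $A_g$ has spectral radius less than $1$. Let $V_g=\sum_{t\ge0}A_g^tb_g$, which is the Newton iterate of $g$.

We refine $V_g(P)$ to a measure on *results*. A result is either the symbol $\checkmark$ or a pair of nonempty sets. Let $m_P$ be the unique solution of
$$m_P=\gamma\,[\checkmark]+\tfrac12\sum_a\tilde p_a\,g(Pa)g(P\bar a)\,[Pa,P\bar a]+\sum_a\tilde p_a\big(1-g(P\bar a)\big)m_{Pa},\tag{4}$$
where brackets denote point masses and $m_\emptyset=0$. Its total mass is $|m_P|=V_g(P)$. With $u=f/g$, equation (3) for $s=f$ gives
$$f(P)=m_P(\checkmark)+\sum_{P',P''}m_P(P',P'')\Big(1-\big(1-u(P')\big)\big(1-u(P'')\big)\Big).\tag{5}$$
In particular $f\le V_g$.

**Lemma 9.** *Let $g$ be admissible. There is a random measure $\hat m$ with $\mathbb E\hat m=m_P$ and $\mathbb E|\hat m|^2\le K^{O(1)}f(P)^2$. Given an oracle for $g$, it can be sampled within $\delta$ in time polynomial also in $1/\delta$. Moreover, if $g\le h$ then $V_g\le8Kh$.*

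The proof, in Appendix C, uses a particle system that is accelerated by Proposition 6.

### 5.2 The Reduced Process

If $V_g\le g$, then $m_P/g(P)$ is a subprobability distribution. In that case (5) is the fixed-point equation of a new branching process, and its solution $u$ is at least $1/(4K\Lambda)$ everywhere. The obvious choice $g_0=\min(1,h)$ need not satisfy $V_{g_0}\le g_0$. The key lemma of this section repairs this with a single, coarsely computed Newton step.

**Lemma 10.** *Let $W=12K\,V_{g_0}$ and $s=\min(1,W)$. Every $g$ with $s\le g\le\min(1,\frac32s)$ is admissible and satisfies $V_g\le g$.*

*Proof.* We have $f\le V_{g_0}\le8Kh$, so $g$ is admissible. By (2) we have $W\ge3g_0$. Also $W\ge A_{g_0}W+b_{g_0}$.

Fix a set $P$ and a rule with letters $a,\bar a$. Use subscripts $1,2$ for values at $Pa,P\bar a$, and write $c$ for $g_0$. Up to the factor $\tilde p_a$, the rule contributes to $A_gs+b_g$ the amount
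$$t=s_1+s_2-s_1s_2+(g_1-s_1)(g_2-s_2).$$
Its contribution to $A_{g_0}W+b_{g_0}$ is
$$t'=W_1(1-c_2)+W_2(1-c_1)+c_1c_2.$$
Since $0\le g_i-s_i\le1-s_i$, we have $t\le1$. We claim that also $t\le t'$.

If $W_1\ge1$, then $t'\ge(1-c_2)+c_2(1-c_1)+c_1c_2=1$. The case $W_2\ge1$ is symmetric. Otherwise $s_i=W_i$ for both $i$, and
$$t\le W_1+W_2-\tfrac34W_1W_2\le W_1+W_2-W_1c_2-W_2c_1\le t'.$$
Summing over the rules gives $A_gs+b_g\le\min(1,W)=s$. Hence $V_g\le s\le g$. ∎

*Proof of Proposition 8.* We construct an oracle for $g$, define a process, and simulate it.

**The oracle.** Apply Lemma 9 to $g_0$. By Chebyshev's inequality and taking medians, we obtain for any set $P'$ an estimate $\tilde V$ with $V_{g_0}(P')\le\tilde V\le\frac32V_{g_0}(P')$. The failure probability can be made at most $\zeta/(2N2^K)$ in polynomial time. Put $g(P')=\min(1,12K\tilde V)$.

We compute $g(P')$ when it is first needed, with fresh coins, and store it. This has the same law as computing all values in advance. There are at most $N2^K$ sets. So with probability at least $1-\zeta/2$ we have an oracle for one fixed function $g$ as in Lemma 10. Assume this, and put $\alpha=1/(4K\Lambda)$, so that $\alpha\le u\le1$.

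**The process.** Start with a population consisting of $P$. In each step, remove a member $P'$ and draw a result from $m_{P'}/g(P')$.

- On $\checkmark$, stop with success.
- On a pair, add its two sets to the population.
- With the remaining probability add nothing. Call this a *death*.

The process also ends when a death empties the population. Let $M_t$ be the product of $1-u(P')$ over the population after $t$ steps, with $M_t=0$ after success. By (5), $M_t$ is a martingale in $[0,1]$, and $M_0=1-u(P)$.

Let $\delta=\varepsilon\alpha/10$. Let $\sigma$ be the first time at which $M_t<\delta$ or the process has ended. Each death among the first $\sigma$ steps raises $M_t$ by at least $\alpha\delta$. The expected sum of the squared increments of $M_t$ is at most $1$. So the expected number of these deaths is at most $(\alpha\delta)^{-2}$.

Before time $\sigma$ the population has size at most $1/(\alpha\delta)$, because $(1-\alpha)^n\le1/(n\alpha)$. Its size is one plus the number of pairs drawn minus the number of deaths. Therefore $\mathbb E\sigma\le3(\alpha\delta)^{-2}$.

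Run the process for $R=\lceil3\alpha^{-2}\delta^{-3}\rceil$ steps. Then $\Pr[\sigma>R]\le\delta$, and optional stopping at $\sigma$ gives $\mathbb E[M_R;\text{ not ended}]\le2\delta$. Hence the probability of dying out within $R$ steps differs from $1-u(P)$ by at most $2\delta$.

**The simulation.** To perform one step, let $\nu$ be the average of $n$ independent copies of $\hat m/g(P')$. Draw a result from $\nu/\max(1,|\nu|)$. Since $\mathbb E|\nu|\le1$, the error in total variation is at most
$$\mathbb E(|\nu|-1)^+\le\sqrt{\operatorname{Var}|\nu|}\le K^{O(1)}/\sqrt n.$$
So all $R$ steps can be simulated within $\delta$ in polynomial time.

By Hoeffding's inequality, $O(\delta^{-2}\log(4/\zeta))$ runs determine $u(P)$ up to an additive error $4\delta\le\varepsilon u(P)$, with probability $1-\zeta/2$. Multiply the estimate by $g(P)$. ∎

## 6 LTL

It remains to find guides. We obtain each guide from estimates for the previous value of $\gamma$.

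*Proof of Theorem 1.* Compute $Q$ by Lemma 3. If $P_{\rm bad}$ is empty, return $0$. This is correct by Proposition 4. Otherwise let $n=2\ell+\lceil\log_2(3/\varepsilon)\rceil$, and go through $\gamma=2^{-1},\dots,2^{-n}$.

At the start of the stage for $\gamma$ we hold numbers $c_q\le1$ with $f_{2\gamma}(q)\le c_q\le2f_{2\gamma}(q)$. Initially $c_q=1$. Thus $f_\gamma(q)\le c_q\le4f_\gamma(q)$. Solve the linear program
$$\text{maximize }\sum_qx_q\quad\text{subject to}\quad0\le x_q\le c_q,\quad x_q\le\gamma+\sum_a\tilde p_a\sum_{r\in qa}x_r .$$
Its feasible set is closed under pointwise maximum, so the optimum is the greatest feasible vector. By (1) and subadditivity, the vector $(f_\gamma(q))_q$ is feasible. Hence the optimum is a guide.

Apply Proposition 8 to each $q$, with accuracy $1/10$. Scaling and rounding up the estimates, and capping them at $1$, gives the numbers $c_q$ for the next stage. They need only $O(n)$ bits, since $f_\gamma\ge\gamma$.

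In the last stage, estimate $f_\gamma(P_{\rm bad})$ with accuracy $\varepsilon/3$. Return the maximum of this estimate and $\gamma$. By Lemma 5 and Proposition 4, this is $1-\mathbb P_{\mathcal B}(\varphi)$ up to a factor $1\pm\varepsilon$. There are at most $nN+1$ applications of Proposition 8, so $\zeta=1/(4nN+4)$ suffices. ∎

The next proposition, proved in Appendix D, limits further improvements.

**Proposition 11.** *Consider algorithms with the approximation guarantee of Theorem 1.*

1. *Time $2^{o(k)}|\mathcal B|^{O(1)}$ for $\varepsilon=1/2$ contradicts the randomized exponential time hypothesis.*
2. *Time $(2^k|\mathcal B|\log(1/\varepsilon))^{O(1)}$ would make every #P function computable in randomized polynomial time.*
3. *A deterministic algorithm with the time bound of Theorem 1 would approximate the density of a union of affine subspaces of $\mathbb F_2^n$, within inverse-polynomial additive error, in deterministic quasi-polynomial time.*

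We know of no algorithm as in item 3.

## 7 Conclusions

We have extended qualitative LTL model checking of BPs to a relative approximation of the violation probability. The running time has the same form as for transition systems and Markov chains. It is one exponential below the approach via deterministic automata.

Two questions remain. First, approximation is PSPACE-hard already for transition systems [17], whereas our algorithm uses randomness and exponential space. Can it be done in polynomial space? Second, the argument uses tameness only in Section 4. A version of Proposition 6 for arbitrary maps would be the main step towards a polynomial-time scheme for backward-deterministic Büchi automata.

## References

1. M. Arenas, L. A. Croquevielle, R. Jayaram, C. Riveros. #NFA admits an FPRAS: efficient enumeration, counting, and uniform generation for logspace classes. *J. ACM*, 2021.
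2. M. Arenas, L. A. Croquevielle, R. Jayaram, C. Riveros. When is approximate counting for conjunctive queries tractable? *STOC*, 2021.
3. K. B. Athreya, P. E. Ney. *Branching Processes*. Springer, 1972.
4. C. Baier, S. Kiefer, J. Klein, D. Müller, J. Worrell. Markov chains and unambiguous automata. arXiv:1605.00950.
5. R. B. Boppana. The average sensitivity of bounded-depth circuits. *Inf. Process. Lett.*, 1997.
6. T. Chen, K. Dräger, S. Kiefer. Model checking stochastic branching processes. *MFCS*, 2012.
7. C. Courcoubetis, M. Yannakakis. The complexity of probabilistic verification. *J. ACM*, 1995.
8. J.-M. Couvreur, N. Saheb, G. Sutre. An optimal automata approach to LTL model checking of probabilistic systems. *LPAR*, 2003.
9. J. Esparza, A. Gaiser, S. Kiefer. A strongly polynomial algorithm for criticality of branching processes and consistency of stochastic context-free grammars. *Inf. Process. Lett.*, 2013.
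10. J. Esparza, S. Kiefer, M. Luttenberger. Computing the least fixed point of positive polynomial systems. *SIAM J. Comput.*, 2010.
11. K. Etessami, A. Stewart, M. Yannakakis. Polynomial time algorithms for multi-type branching processes and stochastic context-free grammars. *STOC*, 2012.
12. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.
13. S. Kiefer, P. Semukhin, C. Widdershoven. Linear-time model checking branching processes. *CONCUR*, 2021. arXiv:2107.01687.
14. R. Peng, D. A. Spielman. An efficient parallel solver for SDD linear systems. *STOC*, 2014.
15. A. Rafiey, Y. Yoshida. Sparsification of decomposable submodular functions. arXiv:2201.07289.
16. A. Sinclair, M. Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. *Inf. Comput.*, 1989.
17. A. P. Sistla, E. M. Clarke. The complexity of propositional linear temporal logics. *J. ACM*, 1985.
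18. M. Y. Vardi, P. Wolper. An automata-theoretic approach to automatic program verification. *LICS*, 1986.

## A Proofs of Section 3

Let $p$ be the least rule probability. If $r\in qa$, then $f_0(q)\ge p\,f_0(r)$.

### A.1 Proof of Lemma 3

Suppose $C$ is viable. Then $f_0$ is positive on all of $C$. By (1) and subadditivity, $f_0\le Mf_0$ on $C$. Multiplying by a positive left Perron vector shows that $\rho\ge1$, and that $f_0=Mf_0$ if $\rho=1$.

Let $\rho=1$ and $q\in C$. Count the pairs consisting of a node on level $t$, with word $w$, and a state $r\in qw$ that has infinitely many alive nodes below that node. The count has expectation $(M^tf_0)(q)=f_0(q)$. It is also positive with probability $f_0(q)$. So it is almost surely at most $1$. If some $qw$ forked, the count on level $|w|+1$ would be at least $2$ with positive probability. Hence $q$ is thin.

For the converse, let $Mv=\rho v$ with $v>0$ and largest entry $v_{q^*}=1$. Put $v(P)=\sum_{q\in P}v_q$. By strong connectivity it suffices to bound $f_0(q^*)$ from below.

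If $\rho=1$ and $q^*$ is thin, then $v$ is a martingale along the alive path, and it is bounded by $K$. So $f_0(q^*)\ge1/K$.

If $\rho>1$, let $s(P)=(1-1/\rho)v(P)/K$. Then $s\le1-1/\rho$, so
$$(F_0s)(P)\ge\rho^{-1}\sum_ap_as(Pa)=s(P).$$
The operator $F_0$ is monotone on $[0,1]$-valued functions, and $F_0^t1\to f_0$. Thus $f_0(q^*)\ge(1-1/\rho)/K$. Finally, $\rho-1$ is a nonzero root of the characteristic polynomial of $M-I$, whose coefficients have polynomially many bits. Cauchy's root bound gives $\rho-1\ge2^{-\mathrm{poly}}$. ∎

### A.2 Proof of Proposition 4

The truth vectors along a branch form a path in the state graph that eventually stays in a fair SCC. There are countably many nodes, so almost surely no such path stays forever in a non-viable SCC. This proves the first statement.

Next we show that each $q\in Q$ is, with positive probability, the truth vector of some branch. We may assume that $q$ lies in a fair viable SCC $C$, and we work within $C$. Following [7, 13], choose $w$ such that $qw$ is nonempty and maximal under inclusion. Let $c$ label a nonempty cycle from $q$ through all states of $C$.

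Call a node a *return* if its word is $vcw$ with $q\in qv$. For a return we have $qvcw\supseteq qw$, so equality holds. A path is determined by its label and its last state. So every path from $q$ labelled $vcw$ is in $q$ after $vc$, and it follows the chosen cycle on the factor $c$.

Call a node *lasting* if it has infinitely many alive descendants. Each alive node has, with probability bounded away from $0$, a lasting return below it whose prefix $v$ extends the node's word. By Lévy's zero-one law, almost surely every lasting node has such a descendant. So with positive probability some branch has infinitely many returns. By König's lemma this branch labels an infinite path from $q$. The path visits all of $C$ infinitely often, so $q$ gives the truth vector of the branch.

Now work within $Q$. Let $E$ be the event that some branch has its truth vector in $P$. Condition on the first $t$ levels. If level $t$ has no alive node, then $E$ has probability $0$, by the first statement. Otherwise its probability is bounded away from $0$, uniformly in $t$. By Lévy's law, $E$ coincides almost surely with $\{S_P=\infty\}$. ∎

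### A.3 Proof of Lemma 5

Write $f=f_0$. Every state of $Q$ reaches a viable SCC inside $Q$, so Lemma 3 gives $f\ge c$ for some $c=2^{-\mathrm{poly}}$. Call $P$ *full* if $f(P)=1$.

**Thin sets.** Let $P$ be thin. Almost surely every branch with truth vector in $P$ consists of alive nodes, so there is at most one such branch. By Proposition 4, $f(P)=\sum_{q\in P}f(q)$. Let $P_t$ be the set on level $t$ of the alive path, or $\emptyset$ if the path has ended. The martingale $f(P_t)$ tends to $0$ or $1$. So almost surely $P_t$ is eventually empty or full.

The values $f(q)$ of the thin states solve the linear equations
$$z_q=\sum_ap_a\sum_{r\in qa}z_r\quad(q\text{ thin}),\qquad\sum_{q\in P}z_q=1\quad(P\text{ thin and full}).$$
Any solution $z$ gives a bounded martingale $\sum_{q\in P_t}z_q$ with the same limit as $f(P_t)$. So the solution is unique. By Cramer's rule, these values have a common denominator $\Delta\le2^{\mathrm{poly}}$.

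Let $P$ be thin, nonempty and not full. The sequence
$$e_t=\mathbb Ef(P_t)^2=\mathbb E\sum_{q,q'\in P_t}f(q)f(q')$$
is generated by a matrix indexed by pairs of states. So it satisfies a linear recurrence of order $N^2$. It is nondecreasing, starts at $f(P)^2$, and tends to $f(P)$. Hence $e_{N^2}>e_0$, since otherwise it would be constant. So some sequence of at most $N^2$ rule choices changes the value of $f$, and
$$e_{N^2}-e_0=\operatorname{Var}f(P_{N^2})\ge p^{N^2}\Delta^{-2}.\tag{6}$$

**All sets.** Define $(As)(P)=\sum_ap_a(1-f(P\bar a))s(Pa)$, and let $\bar f=1-f$ on nonempty sets. Summing over the nodes gives
$$\mathbb E[S_P;\,S_P<\infty]=\sum_{t\ge0}(A^t\bar f)(P).$$
Let $\Psi=f-f^2$ on thin sets and $\Psi=f$ on the others. Put $d=\Psi-A\Psi$. On thin sets, $d(P)=e_1-e_0\ge0$. On the others, (1) gives $d(P)\ge\frac12\sum_ap_af(Pa)f(P\bar a)$. So $d\ge0$ and $\sum_tA^td\le\Psi\le1$.

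If $P$ is not thin, take a shortest $w$ such that $Pw$ forks. Considering pairs of states shows $|w|<N^2$. No earlier set on $w$ forks, so $(A^{|w|}d)(P)\ge p^{N^2}c^2$. Together with (6) this gives
$$\sum_{t<N^2}A^td\ \ge\ \kappa\bar f,\qquad\text{where }\kappa=p^{N^2}\min(c^2,\Delta^{-2}).$$
Therefore $\sum_tA^t\bar f\le N^2/\kappa\le2^{\mathrm{poly}}$.

The last claim follows from $f_\gamma(P)-f_0(P)\le\gamma\,\mathbb E[S_P;\,S_P<\infty]$. ∎

## B Proofs of Section 4

### B.1 Proof of Lemma 7

Put $\theta=1-1/T$ and $I=8^k$. We show that, for each $y$,
$$\sum_{t\ge0}\theta^t\,\mathbb E\big(1+\tfrac1{2I}\big)^{D_t(y)}\le2T.\tag{7}$$
As $\theta^T\ge1/4$, this gives $\mathbb E\max_{t\le T,y}(1+\frac1{2I})^{D_t(y)}\le8KT$. The lemma then follows from Jensen's inequality.

Inequality (7) involves only the law of each single $D_t(y)$, so we may reverse the order of the maps. Let $z_0=y$ and $z_t=\xi_t(z_{t-1})$. Let $z^i$ be the trajectory that uses $\xi_i'$ in place of $\xi_i$. Then $D_t$ counts the $i\le t$ with $z^i_t\ne z_t$.

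Fix $o\in\Omega$. Let $D^j_t$ count the $i\le t$ such that $z_{i-1}=o$ and $z_t^i,z_t$ differ in their first $j$ bits. For a sequence $\pi=(z_0,\dots,z_t)$ put
$$w(\pi)=\theta^t\prod_{i=1}^t\Pr[\xi_1(z_{i-1})=z_i],\qquad d_j(\pi)=\mathbb E[D_t^j\mid\pi].$$
Given $\pi$, the pairs $(\xi_i,\xi_i')$ remain independent, each conditioned only on its own step. A *family* consists of all sequences with given first and last elements whose steps lie in a given subset of $\Omega\times\Omega$.

**Claim.** *The $w$-weighted average of $d_j$ over any family is at most $4^j-1$.*

We use induction on $j$. The case $j=0$ is trivial. For $j\ge1$, put $J=4^{j-1}$, and call a step a *flip* if it changes bit $j$. Tameness has two consequences for trajectories to which the same map is applied.

- Agreement on an initial segment of the bits is preserved.
- If they agree on the first $j-1$ bits and one of them flips, then afterwards they agree on the first $j$ bits. Indeed, a nondecreasing function of one bit that changes its argument is constant.

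*Families without flips.* Let $\Pi$ be a family whose allowed steps contain no flip. Sequences that avoid $o$ contribute nothing. Otherwise let $l$ be the last time at which the sequence is in $o$. Each counted position $i$ is of one of two kinds.

(a) Either $i=l+1$, or $i$ is counted by $D_l^{j-1}$. For a fixed remainder, the prefix up to time $l$ ranges over a family. So these positions contribute at most $1+(J-1)=J$ on average.

(b) We have $i\le l$, and $z^i_l,z_l$ differ in bit $j$. Then $z^i$ has a first flip, at some time $t$ with $i\le t\le l$. Either $i=t$, or the trajectories differ in their first $j-1$ bits at time $t-1$. Otherwise they would agree on the first $j$ bits from then on.

To count positions of kind (b), cut $\pi$ into $\pi_1\pi_2\pi_3\pi_4$. The cuts are at the first visit to $o$, at time $t$, and at the first visit to $o$ at or after time $t$. For fixed $\pi_2$, the possible $\pi_3$ have total weight at most $1$. The concatenations $\pi_1\pi_4$ are distinct members of $\Pi$. So the average contribution is at most
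$$\sum_{t\ge1}\theta^t\sum_{i\le t}\Pr\nolimits_o\big[z_{i-1}=o;\ z^i\text{ first flips at }t;\ i=t\text{ or }z^i_{t-1},z_{t-1}\text{ differ in the first }j-1\text{ bits}\big].$$
Swapping $\xi_i$ and $\xi'_i$ exchanges $z$ and $z^i$ and preserves the law. So this sum is at most
$$\sum_{t\ge1}\theta^t\,\mathbb E_o\big[1+D^{j-1}_{t-1};\ z\text{ first flips at }t\big].$$
For a fixed flip step, the part before it ranges over a family. By induction the sum is at most $J$ times the probability that $z$ ever flips. Altogether, the average of $d_j$ over $\Pi$ is at most $2J$.

*General families.* The sequences without flips were just treated. Cut any other sequence at its last flip, into a prefix $\pi'$, the flip, and a suffix $\pi''$. A position in $\pi'$ that is counted at the end must be counted by $D^{j-1}$ at the end of $\pi'$. Hence $d_j(\pi)\le d_{j-1}(\pi')+1+d_j(\pi'')$. For a fixed flip, $\pi'$ and $\pi''$ range independently over families, the second without flips. The average is at most $3J\le4^j-1$. This proves the claim.

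Now define
$$c_0(z)=\sum_{t\ge0}\theta^t\Pr\nolimits_y[z_t=z],\qquad H(v,z)=\sum_{t\ge1}\theta^t\Pr\nolimits_v[z_t^1\ne z_t=z].$$
Then $(c_0H)(z)=\sum_t\theta^t\,\mathbb E_y[D_t;\,z_t=z]$. Summing the claim over the $K$ choices of $o$ gives $c_0H\le Ic_0$. Hence $c_0H^m\le I^mc_0$ for all $m$.

If $i_1<\dots<i_m$ are all counted by $D_t$, then $z^{i_n}$ still differs from $z$ at time $i_{n+1}-1$, where $i_{m+1}=t+1$. By the Markov property,
$$\sum_t\theta^t\,\mathbb E\binom{D_t}m\le\sum_z(c_0H^m)(z)\le I^mT.$$
Multiplying by $(2I)^{-m}$ and summing over $m$ gives (7). ∎

### B.2 Proof of Proposition 6

**Summaries.** For a path $e_1\cdots e_m$, write $\beta_{\le t}=\beta_{e_1}\circ\dots\circ\beta_{e_t}$. The *summary* of the path consists of $\beta_{\le m}$ and an ordered list. The list contains $(\beta_{\le t-1},e_t)$ for each of the at most $K$ positions $t$ that are the first hit for some singleton $P_0$.

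The first hit for any $P_0$ is the first hit for one of its elements. So the summary determines the outcome for every $P_0$. The summary of a concatenation can be computed from the two summaries: compose the maps, join the lists, and delete the entries that are no longer first hits.

Summaries have polynomial size. A summary $\sigma$ provides a tame map $\beta_\sigma$ and the set $Z_\sigma$ of vectors that have a hit. So hits are defined for sequences of summaries just as for edges.

**The algorithm.** We maintain a Markov chain on the original states. Each transition, that is, each ordered pair of states, carries a distribution $\mu$ on summaries. Given the state sequence, the summaries are drawn independently. Squaring the chain and halving the number of steps leaves the law of the outcome unchanged.

After each squaring we sparsify the distributions $\mu$ one at a time. An *atom* is a set of summaries of the form $\{\sigma\mid\beta_\sigma(r)=q\}$ or $\{\sigma\mid q\in Z_\sigma\}$. There are at most $2K^2$ atoms, and they cover all summaries. For $\sigma$ in the support of $\mu$, let $\omega(\sigma)$ be the least $\mu$-measure of an atom containing $\sigma$. Then
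$$G=\sum_\sigma\mu(\sigma)/\omega(\sigma)\le2K^2.$$
Draw $n$ independent summaries, choosing $\sigma$ with probability $\mu(\sigma)/(G\omega(\sigma))$. Give each the weight $G\omega(\sigma)/n$. Normalize to obtain a distribution $\mu'$, which replaces $\mu$.

After each round we round all probabilities to polynomially many bits. Since at most $T$ steps are taken, this changes the law of the outcome negligibly. After $\log T$ rounds one step remains, and we sample it.

**One sparsification.** Fix a set $\mathcal O$ of outcomes. A *test* is one of the following sets of summaries, or the complement of one:

- a union of atoms;
- a set $\{\sigma\mid\text{the outcome of }\sigma\sigma'\text{ from }P\text{ lies in }\mathcal O\}$, for some $P\subseteq\Omega$ and some summary $\sigma'$.

The logarithm of the number of tests is polynomial.

Let $E$ be a test contained in a union of atoms $U$. Every $\sigma\in E$ has $\omega(\sigma)\le\mu(U)$. So the weight of $E$ before normalization is an average of $n$ independent variables in $[0,2K^2\mu(U)]$ with mean $\mu(E)$. This includes the case that $E$ and $U$ consist of all summaries, which controls the normalization. Let $\eta\le1/2$. By Hoeffding's inequality and a union bound, some $n$ polynomial also in $1/\eta$ ensures with probability $1-\eta$ that
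$$|\mu'(E)-\mu(E)|\le\eta\,\mu(U)\quad\text{for all such }E\subseteq U.\tag{8}$$

Assume (8). Let the transition in question carry $\mu_\lambda=(1-\lambda)\mu+\lambda\mu'$, and let $\Phi(\lambda)$ be the probability that the outcome lies in $\mathcal O$. We bound $\Phi'(\lambda)$.

Let $T'\le T$ be the current number of steps. Let $j$ be the first hit in the sequence of summaries, with $j=T'+1$ if there is none. Put $O=(j,P_{j-1})$. Call $t$ *active* if step $t$ uses the transition in question. Let $O^t=(j^t,\cdot)$ be the value of $O$ after the summary at $t$ is resampled from $\mu_\lambda$.

The *context* of $t$ consists of the state sequence and all other summaries. Let $E_t$ be the set of summaries at $t$ that, in this context, give an outcome in $\mathcal O$. The product rule gives
$$\Phi'(\lambda)=\mathbb E\sum_{t\text{ active}}(\mu'-\mu)(E_t).$$
Fix a context. If it has a hit before $t$, the summand is $0$. Otherwise consider the most likely value $(j^*,P^*)$ of $O$. Its conditional probability is at least $\Pr[O=O^t\mid\text{context}]$.

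If $j^*>t$, let $U$ be the set of summaries at $t$ for which $O\ne(j^*,P^*)$. The equation $O=(j^*,P^*)$ is a conjunction of conditions of the forms $q\notin Z_\sigma$, $\beta_\sigma(r)\in P_{t-1}$ and $\beta_\sigma(r)\notin P_{t-1}$. So $U$ is a union of atoms. The outcome is constant outside $U$, so $U$ contains $E_t$ or its complement. If $j^*=t$, let $U$ consist of all summaries.

In both cases (8) applies, and it also gives $\mu(U)\le2\mu_\lambda(U)$. Hence
$$|(\mu'-\mu)(E_t)|\le2\eta\,\mu_\lambda(U)\le2\eta\big(\Pr[O\ne O^t\mid\text{context}]+\Pr[j=t\mid\text{context}]\big).$$
Thus $|\Phi'(\lambda)|\le2\eta(1+B)$, where $B=\sum_t\Pr[t\text{ active},\,O\ne O^t]$.

**Bounding $B$.** By symmetry, we lose at most a factor $2$ by requiring $j\le j^t$. If $O\ne O^t$ and $j\le j^t$, then either $t=j$, or $t<j$ and the resampling changes $P_{j-1}$. In the second case it changes the composition of the first $j-1$ maps.

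Number the active positions. Let $\xi_i$ be the composition of the maps from the $i$th active position up to, but excluding, the next one. Let $\xi_i'$ be the same composition with its first map resampled. By the strong Markov property, the completed excursions form an initial segment of an i.i.d. sequence, whose law is that of an excursion conditioned to be completed. This sequence satisfies the hypothesis of Lemma 7.

Let $m+1$ be the number of active positions before $j$. Each of the first $m$ of them can change $P_{j-1}$ only if it is counted by $D_m(y)$ for some $y$. Therefore
$$B\le2\big(2+4K\cdot8^k\ln(8KT)\big).$$

So one sparsification changes the probability of $\mathcal O$, averaged over the algorithm's coins, by at most $\eta+2\eta(1+B)$. There are polynomially many sparsifications, so an inverse-polynomial $\eta$ makes the total change at most $\delta$. The algorithm does not depend on $\mathcal O$. Hence its output is within $\delta$ of the true law. ∎

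## C Proof of Lemma 9

By (1) we have $f(q)\ge\gamma+\frac12\sum_a\tilde p_af(qa)$. With (2) this gives $1\le y_q/x_q\le8K$.

**Particles.** A *particle* is a pair $(P,q)$ with $q\in P$. It makes a random number of independent *draws*. This number is $y_q/x_q$, rounded up or down at random so that the mean is preserved. A draw proceeds as follows.

- With probability $\gamma/y_q$ it is a *mark*. It becomes a leaf with result $\checkmark$ and weight $1/|P|$.
- With probability $\tilde p_ax_r/y_q$ it selects the letter $a$ and the state $r\in qa$. It is then *killed* with probability $g(P\bar a)$. If killed, it becomes a leaf with result $(Pa,P\bar a)$ and weight $g(Pa)/(2h(Pa))$. Otherwise it becomes the particle $(Pa,r)$.

Start from $(P,q)$ with probability $x_q/h(P)$. Let $\hat m$ be $h(P)$ times the sum of the weighted point masses of the leaves.

Recall that $Pa$ is the disjoint union of the sets $qa$. So the expected number of particles in generation $t$ is $(A_g^th)(P)/h(P)$. This is summable, so the tree of particles is almost surely finite. Conditioning on the first generation shows that $\mathbb E\hat m$ satisfies (4). Hence $\mathbb E\hat m=m_P$.

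**The number of leaves.** Let $L$ be the number of leaves. For nonempty $P'\subseteq P$ put $\lambda(P,P')=\sum_{q\in P'}x_q\,\mathbb E[L\mid(P,q)]$. This is the least nonnegative solution of
$$\lambda(P,P')=\gamma|P'|+\sum_a\tilde p_a\Big(g(P\bar a)\,h(P'a)+\big(1-g(P\bar a)\big)\lambda(Pa,P'a)\Big).$$
Since $f(P'\bar a)\le f(P\bar a)\le g(P\bar a)$, equation (1) gives
$$8Kf(P')\ge8K\gamma+\sum_a\tilde p_a\Big(g(P\bar a)\,4Kf(P'a)+\big(1-g(P\bar a)\big)8Kf(P'a)\Big).$$
By (2) it follows that $\lambda(P,P')\le8Kf(P')$. Thus $\mathbb EL\le8K$ from every particle. If $g\le h$, all weights are at most $1$, so $V_g\le8Kh$.

Two distinct leaves descend from different draws of one particle. A particle with $d$ draws has $d(d-1)\le8K(d-1)$ ordered pairs of draws. The numbers $d-1$ sum to $L-1$ over the tree. Different draws are independent, and each leads to at most $8K$ leaves in expectation. Hence
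$$\mathbb EL^2\le\mathbb EL+(8K)^3\,\mathbb EL\le2(8K)^4.$$
All weights are at most $\Lambda$, so $\mathbb E|\hat m|^2\le K^{O(1)}f(P)^2$ by (2).

**Simulation.** Call the step of a particle *ordinary* if it makes exactly one draw and this draw is not a mark. Otherwise call it *special*. A step is special with probability at least $\gamma/y_q\ge\gamma/(3K)$. The tree has at most $2L$ special steps.

Put $\chi(P)=\min(1,\Lambda K\max_{r\in P}x_r)$. Then $\chi/(4\Lambda K)\le g\le\chi$. In an ordinary step with letter $a$ we decide on killing in two stages. First choose $U$ uniformly from $[0,1]$. Let $Z$ consist of the states $q'$ such that $\Lambda Kx_r\ge U$ for some $r\in q'\bar a$. Then $P$ meets $Z$ with probability $\chi(P\bar a)$. If it does, kill the draw with probability $g(P\bar a)/\chi(P\bar a)$.

The law of $(a,r,Z)$ depends only on $q$, and $Z$ takes at most $K+1$ values for each letter. So we obtain a Markov chain on $Q$ of polynomial size. An ordinary step is an edge from $q$ to $r$ that carries $\beta_a$ and the vectors of $Z$. A special step is a loop that carries the identity and $\Omega$, so it is always a hit. Since $Q$ is closed under predecessors, the sets $Pw$ are obtained from the preimages of Section 4 by restricting to $Q$.

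We advance each particle to its next hit by Proposition 6. We then complete that step directly, conditioned on the edge returned, using the oracle for $g$. For $T\ge(3K/\gamma)\ln(1/\delta')$, a hit occurs within $T$ steps with probability at least $1-\delta'$.

An ordinary hit produces a leaf with probability at least $1/(4\Lambda K)$. So the expected number of hits in the whole tree is at most $H=(2+4\Lambda K)\cdot8K$. Abort after $2H/\delta$ hits, and use the accuracy $\delta'=\delta^2/(8H)$ for each call. The simulation can then be coupled to agree with the exact process with probability at least $1-\delta$. ∎

## D Proof of Proposition 11

**Item 1.** Given a 3-CNF with $n$ variables and $m$ clauses, take a transition system whose executions list all assignments. Replace variable $i$ by $\mathsf FT_i$, where $T_i$ is the type that sets it to true, and negate the formula. The violation probability is $1$ if the 3-CNF is satisfiable and $0$ otherwise. As $k=O(n+m)$, the claim follows from the sparsification lemma [12].

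**Items 2 and 3.** Consider $m$ affine subspaces of $\mathbb F_2^n$, the $i$th given by $w$ equations
$$\sum_jc_{i,e,j}z_j=d_{i,e}\qquad(1\le e\le w).$$
By padding, assume that $n$ and $m$ are powers of two.

The BP generates, after its root, a path. For $j=1,\dots,n$ it chooses $z_j$ uniformly and passes through the types $(j,1,z_j),\dots,(j,m,z_j)$. Number these positions from $0$ to $nm-1$. The last node has children $E_1,\dots,E_m$, and each $E_i$ repeats forever.

Let $I_b$ and $J_b$ contain the types $(j,i,z)$ and $E_i$, respectively, for which bit $b$ of $i-1$ is set. Let $C_e$ contain the types $(j,i,z)$ with $c_{i,e,j}z=1$. Let $D_e$ contain the $E_i$ with $d_{i,e}=1$. Let $B_s$ contain the types whose position is divisible by $2^s$. Define
$$\pi_{e,0}=C_e\wedge\bigwedge_b(I_b\leftrightarrow\mathsf FJ_b),\qquad\pi_{e,s+1}=\pi_{e,s}\oplus\mathsf X\big(\neg B_s\,\mathsf U\,(B_s\wedge\pi_{e,s})\big).$$
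At a position divisible by $2^s$, the formula $\pi_{e,s}$ gives the parity of $\pi_{e,0}$ over the $2^s$ positions starting there. So the branch ending in $E_i$ violates
$$\varphi=\neg\bigwedge_e\big(\mathsf X\pi_{e,\log_2(nm)}\leftrightarrow\mathsf FD_e\big)$$
if and only if $z$ lies in the $i$th subspace. The violation probability is therefore the density of the union, and $k=O(w\log(nm))$.

For item 2, take $w=3$ and $\varepsilon=2^{-n-2}$. This counts the models of a 3-DNF exactly, which is #P-hard. For item 3, discard the subspaces of codimension greater than $w=\lceil\log_2(m/\varepsilon)\rceil$. This changes the density by at most $\varepsilon$ and makes $2^k$ quasi-polynomial. ∎
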